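\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bs}{\backslash}
\newcommand{\new}{\mathrm{new}}
\newcommand{\one}{\mathbf 1}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Martin's congruences for newforms mod 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin showed that, in suitable squarefree levels, a newform is congruent mod 2 to
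eigenforms with any prescribed Atkin--Lehner signs at a given set of primes. We give a short
proof which uses no trace or dimension formula, and which shows that all sign patterns
occur equally often in each congruence class. We also repair the proof that the
congruent form can be taken cuspidal.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we obtain the mod 2 congruences of Martin \cite{Ma} by multiplying
quaternionic modular forms by a function with values $\pm 1$. We first state the results,
and then compare the proof with the original one.

Let $N$ be squarefree with an odd number $\omega(N)$ of prime factors, let $M \mid N$, and let
$k \ge 2$ be even. By an \emph{eigenform} we mean a normalized cuspidal newform of weight $k$
for $\Gamma_0(N)$ or, if $k=2$, the Eisenstein series
$E_{2,N}(z) = \sum_{d \mid N} \mu(d) d E_2(dz)$, scaled so that $a_1 = 1$. For $p \mid N$, write
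$w_p(f)$ for the Atkin--Lehner sign of an eigenform $f$; thus $w_p(E_{2,N}) = -1$.
The \emph{sign pattern} of $f$ for $M$ is $(w_p(f))_{p \mid M}$, and $-_M$ is the pattern
with every sign $-1$. The eigenforms span the space called $S_k^\new(N)^*$ in
\cite[\S 5.2]{Ma}, and those with sign pattern $\eps$ span $S_k^{\new,\eps}(N)^*$.

Fix a prime $\ell$ of $\bar\Q$ above $2$, and write $f \equiv g$ if
$a_n(f) \equiv a_n(g) \bmod \ell$ for all $n \ge 1$. Let $m_\eps(f)$ be the number of eigenforms
$g \equiv f$ with sign pattern $\eps$. Our main result is \cite[Theorem 1.1]{Ma}, with
multiplicities added.

\begin{thm} \label{thm1}
Assume the following.
\begin{itemize}
\item[(H)] For every $d \mid M$ with $d>1$, some odd prime $p \mid \frac NM$ has
$\leg{-d}{p} = 1$. If $M$ is even, some prime factor of $\frac NM$ is $1 \bmod 4$.
\end{itemize}
Let $f$ be an eigenform and $\eps$ a sign pattern for $M$.
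\begin{enumerate}
\item[(a)] The number $m_\eps(f)$ does not depend on $\eps$. In particular, there is an
eigenform $g \equiv f$ with sign pattern $\eps$.
\item[(b)] One can choose $g$ cuspidal if $k \ne 2$, or $\eps \ne -_M$, or $N$ is not an
even product of three primes. Here we assume $f \ne E_{2,N}$ when $N$ is prime.
\end{enumerate}
\end{thm}

The last sentence of (b) is not spelled out in \cite{Ma}. It only concerns the degenerate
case $M=1$, and it is necessary: for example, $S_2(\Gamma_0(2)) = 0$.

The same argument gives the first assertion of \cite[Theorem 1.3]{Ma}, which does not
require (H).

\begin{thm} \label{thm2}
If $k=2$, then $m_\eps(f) \le m_{-_M}(f)$ for all $M \mid N$, $\eps$ and $f$. In particular,
every eigenform of weight $2$ is congruent to one with sign pattern $-_N$.
\end{thm}

In \cite{Ma}, Theorem \ref{thm1}(b) is deduced from the further assertion that the form in
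Theorem \ref{thm2} can be chosen cuspidal unless $N$ is an even product of three primes.
That assertion is false for $N=231$, as we check in Section \ref{sec:231}. So (b) needs a
different argument, which we supply.

\medskip
We now describe the proofs and what they owe to earlier work. The framework is Martin's.
Eigenforms correspond to vector-valued functions on the ideal classes of a definite
quaternion algebra, and the Atkin--Lehner operators correspond to involutions of these classes.
The idea of changing the signs of a form along the orbits of the involutions is also his.
To show that this can be done, he introduces signed graphs and admissible $S$-ideal classes,
and proves admissibility by an induction on $M$ which counts dimensions. The dimensions come
from the trace formula computations of \cite{Ma-dim}. The Deligne--Serre lemma then produces an
eigenform.

None of these steps is needed. A fixed point of an involution gives a quaternion of norm $d$
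whose trace is divisible by $d$, and (H) rules these out. So the group of involutions acts freely,
and for each of its characters there is a $\pm1$-valued function which transforms by that character.
Multiplication by this function changes the sign pattern, in any weight, and is the identity
mod 2. This proves (a). For (b), if no suitable cusp form existed, the projection onto the
constant functions would be 2-integral. We rule this out using the mass formula and
quadratic reciprocity.

The description of fixed points by quadratic fields is classical (cf.\ \cite{Ogg}), and our
integral structure is the usual one for algebraic modular forms \cite{Gr}. The mass formula
was used to produce Eisenstein congruences in \cite{Ma-eis}, and fixed points were used to
force cuspidality, in a different way, in \cite[Proposition 5.5]{Ma}. The parity argument which
ends our proof of (b) was suggested by Smith theory (cf.\ \cite{TV}). For non-Eisenstein
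congruence classes in weight 2, related results follow from the level raising methods of
Le Hung and Li \cite{LL}; see the introduction of \cite{Ma}.

Section \ref{sec:qmf} states the standard facts we use, Section \ref{sec:inv} treats
fixed points, and Section \ref{sec:cong} proves the theorems. No result proved in \cite{Ma}
or \cite{Ma-dim} is used. Totally real fields are discussed in Remark \ref{rem:hilb}.

\section{Quaternionic modular forms} \label{sec:qmf}

Let $B/\Q$ be the definite quaternion algebra of discriminant $N$ and $\calO$ a maximal
order. Hats denote finite adelic completions. The set of right ideal classes
\[ X = B^\times \bs \hat B^\times / \hat\calO^\times \]
is finite. We use the same letter for an element of $\hat B^\times$ and its class. The
maximal orders of $B$ are the orders $\calO_x = B \cap x\hat\calO x^{-1}$, and we put
$e_x = |\calO_x^\times/\{\pm 1\}|$. Eichler's mass formula \cite[Chapter 25]{Vo} is
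\begin{equation} \label{eq:mass}
\sum_{x \in X} \frac 1{e_x} = \frac 1{12} \prod_{p \mid N} (p-1).
\end{equation}
An imaginary quadratic field embeds in $B$ if and only if no prime factor of $N$ splits in it
\cite[\S 14.6]{Vo}. In that case its ring of integers embeds in some $\calO_x$.

Embed $\bar\Q$ in $\bar\Q_2$ by means of $\ell$. Let $K/\Q_2$ be a finite extension which
splits $B$ and contains the coefficients of all eigenforms. Let $R$ be its ring of integers
and $\lambda$ a uniformizer. Choose $B \otimes K \simeq M_2(K)$ so that $\calO$ maps into
$M_2(R)$. Then $\hat B^\times$ acts on $V = \Sym^{k-2} K^2$, through its component at $2$, by
$\rho = \Sym^{k-2} \otimes \det^{1-k/2}$. Our space of quaternionic modular forms is
\[ \calM = \{ \phi : \hat B^\times \to V \mid \phi(\gamma x u) = \rho(\gamma)\phi(x)
\text{ for } \gamma \in B^\times,\ u \in \hat\calO^\times \}. \]
These forms are invariant under the center $\hat\Q^\times = \Q^\times \hat\Z^\times$.
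Note that $\calM$ is stable under multiplication by functions $X \to K$.

\subsection{Hecke operators}
Let $\Delta_n$ be the set of elements of $\hat\calO$ with reduced norm in $n\hat\Z^\times$. For
each prime $p$, put
\[ (T_p\phi)(x) = p^{k/2-1} \sum_{\beta \in \Delta_p/\hat\calO^\times} \phi(x\beta). \]
For $d \mid N$, the set $\Delta_d$ is a single coset $\varpi_d\hat\calO^\times$, where $\varpi_d$
is a product of uniformizers of the division algebras $B_p$, $p \mid d$. The element $\varpi_d$ normalizes
$\hat\calO$, and its square lies in $d\hat\calO^\times$. So $x \mapsto x\varpi_d$ induces
an involution $\sigma_d$ of both $X$ and $\calM$, which preserves $e_x$ and commutes with every $T_p$.
We regard this as an action, not necessarily faithful, of the group
\[ G_M = \{ \sigma_d : d \mid M \} \simeq (\Z/2\Z)^{\omega(M)}. \]
For a character $\chi$ of $G_M$, let $\calM^\chi$ be the $\chi$-eigenspace in $\calM$.

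\subsection{The Jacquet--Langlands correspondence}
We use the correspondence of Eichler and Jacquet--Langlands \cite{JL} in the following
form (see \cite{DV} or \cite[\S 4]{HTV}). The space $\calM$ has a basis $(\phi_f)$, indexed by the
eigenforms $f$, such that
\begin{equation} \label{eq:JL}
T_p\phi_f = a_p(f)\phi_f \ \text{ for all } p, \qquad
\sigma_p\phi_f = -w_p(f)\phi_f \ \text{ for } p \mid N.
\end{equation}
This is usually stated over $\C$. It holds over $K$ because the space and the operators can be
defined over $\bar\Q$, and $K$ contains the eigenvalues. Thus the sign pattern $\eps$
corresponds to the character $\chi$ with $\chi(\sigma_p) = -\eps_p$.

If $k=2$, then $\calM$ consists of all functions $X \to K$, and the $T_p$ are self-adjoint for
$(\phi,\psi) = \sum_x \phi(x)\psi(x)/e_x$. The series $E_{2,N}$ corresponds to the constant
function $\one$, and $(\phi_f,\one) = 0$ for cuspidal $f$.

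\section{Fixed points of local involutions} \label{sec:inv}

\begin{lem} \label{lem:fix}
Let $d \mid N$ with $d>1$. If $\Q(\sqrt{-d})$ embeds in $B$, then $\sigma_d$ has a fixed point
on $X$. Conversely, if $\sigma_d$ has a fixed point, then $\Q(\sqrt{-d})$ embeds in $B$, or
$d=2$ and $\Q(i)$ embeds in $B$.
\end{lem}

\begin{proof}
The class of $x$ is fixed exactly when
$x^{-1}\gamma x \in \varpi_d\hat\calO^\times = \Delta_d$ for some $\gamma \in B^\times$, that is,
when $\calO_x$ has an element $\gamma$ of reduced norm $d$. Taking $\gamma = \sqrt{-d}$ gives
the first claim.

Conversely, such a $\gamma$ lies in the maximal ideal of $\calO \otimes \Z_p$ for each $p \mid d$, so $d$
divides its reduced trace $t$. As $B$ is definite and $\gamma \notin \Q$, we have $t^2 < 4d$.
Hence $t=0$, or $d \in \{2,3\}$ and $t = \pm d$. In the latter case $t^2-4d$ is $-4$ for $d=2$
and $-3$ for $d=3$.
\end{proof}

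Hypothesis (H) provides a split prime dividing $N$ for each of these fields when $d \mid M$.
So we get

\begin{cor} \label{cor:free}
If \textup{(H)} holds, then $G_M$ acts freely on $X$.
\end{cor}

\section{Congruences} \label{sec:cong}

\subsection{The integral structure} \label{sec:int}
Let $\Lambda = \Sym^{k-2}R^2 \subset V$, and put
\[ L = \{ \phi \in \calM : \phi(x) \in \rho(x)\Lambda \text{ for all } x \in \hat B^\times \}. \]
Since $\hat\calO^\times$ preserves $\Lambda$, the condition at $x$ depends only on the class of
$x$ in the finite set $X$. So $L$ is a full $R$-lattice in $\calM$, and it is stable under
multiplication by functions $X \to R$. It is also stable under every $T_p$, including $T_2$.
Indeed, for $\beta \in \Delta_p$, the operator $p^{k/2-1}\rho(\beta)$ is a unit times
$\Sym^{k-2}(\beta_2)$, and so maps $\Lambda$ into itself.

Put $L^\chi = L \cap \calM^\chi$. Since $L^\chi \cap \lambda L = \lambda L^\chi$, we may view
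$\bar L^\chi = L^\chi/\lambda L^\chi$ as a Hecke submodule of $L/\lambda L$.

\begin{lem} \label{lem:JH}
Suppose $\chi$ corresponds to $\eps$. Then $m_\eps(f)$ is the number of composition factors
of $\bar L^\chi$ on which every $T_p$ acts by $a_p(f) \bmod \lambda$.
\end{lem}

\begin{proof}
Let $g_1, \dots, g_n$ be the eigenforms with sign pattern $\eps$, and filter $L^\chi$ by its
intersections with the spans of $\phi_{g_1}, \dots, \phi_{g_i}$. The $i$-th quotient is free of
rank one, and $T_p$ acts on it by $a_p(g_i)$. Now reduce mod $\lambda$. By the Hecke
recursions, $g_i \equiv f$ if and only if $a_p(g_i) \equiv a_p(f)$ for all primes $p$.
\end{proof}

\subsection{Changing signs}
The \emph{support} of $\calM^\chi$ is the $G_M$-stable set of classes in $X$ at which some form in
$\calM^\chi$ is nonzero.

\begin{thm} \label{thm:key}
Let $\chi, \chi'$ be characters of $G_M$ which agree on the stabilizer of each point in the
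support of $\calM^\chi$. Then $\bar L^\chi \subset \bar L^{\chi'}$.
\end{thm}

\begin{proof}
Choose a point $x$ in each $G_M$-orbit of the support, and set
$s(\sigma x) = \chi(\sigma)\chi'(\sigma)$ for $\sigma \in G_M$. This is well defined by hypothesis.
Set $s=1$ off the support. If $\phi \in L^\chi$, then $s\phi \in L^{\chi'}$, and
\[ s\phi - \phi = 2 \cdot \frac{s-1}2 \, \phi \in 2L. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
All stabilizers are trivial by Corollary \ref{cor:free}. Hence the modules $\bar L^\chi$ all
coincide, and Lemma \ref{lem:JH} shows that $m_\eps(f)$ is independent of $\eps$. It is positive
when $\eps$ is the sign pattern of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here forms are functions on $X$. If $\phi \in \calM^\chi$ and $\sigma x = x$, then
$\phi(x) = \chi(\sigma)\phi(x)$. So Theorem \ref{thm:key} applies with $\chi'$ trivial, and we
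conclude by Lemma \ref{lem:JH}.
\end{proof}

\begin{rem} \label{rem:hilb}
Section \ref{sec:int} and Theorem \ref{thm:key} apply equally to quaternionic eigenforms over a
totally real field $F$ of narrow class number one. One takes $\rho$ and $\Lambda$ to be tensor
products over the embeddings $\tau : F \to K$, and replaces $p^{k/2-1}$ by
$\prod_\tau \tau(\pi)^{k_\tau/2-1}$, where $\pi$ is a totally positive generator of the prime.

With this integral normalization of the Hecke operators, one recovers \cite[Theorem 5.1]{Ma}.
Indeed, $\chi'$-admissibility implies that each orbit contains a point $x$ at which the value of any
$\phi \in \calM^\chi$ is also the value of some $\phi' \in \calM^{\chi'}$. Then $\phi = \phi'$ on
the whole double coset of $x$. If $\phi(x) \ne 0$, it follows that $\chi = \chi'$ on the
stabilizer of $x$.
\end{rem}

\subsection{Eisenstein congruences}
It remains to prove Theorem \ref{thm1}(b). If $N$ is prime, then (H) forces $M=1$ and we take
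$g=f$. Otherwise, the form $g$ given by (a) is cuspidal unless $k=2$, $\eps = -_M$ and
$g = E_{2,N}$. In that case the hypothesis of (b) says that $N$ has at least three odd prime
factors. So the following is enough.

\begin{prop} \label{prop:eis}
Let $k=2$. Suppose \textup{(H)} holds and $N$ has at least three odd prime factors. Then
$E_{2,N}$ is congruent to a cuspidal eigenform with sign pattern $-_M$.
\end{prop}

\begin{proof}
Suppose not. For each cuspidal eigenform $g$ with sign pattern $-_M$, choose a prime $p = p(g)$ with
$a_p(g) \not\equiv a_p(E_{2,N})$, and put
\[ T = \prod_g \frac{T_p - a_p(g)}{a_p(E_{2,N}) - a_p(g)}. \]
The denominators are units, so $T$ preserves $R$-valued functions. It commutes with $G_N$.
By \eqref{eq:JL}, it sends a $G_M$-invariant function $\phi$ to the constant
$(\phi,\one)/(\one,\one)$. Apply this to $\sum_{\sigma \in G_M} \sigma\one_y$, where $\one_y$ is
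the indicator function of a class $y$. By \eqref{eq:mass},
\begin{equation} \label{eq:proj}
\sum_{\sigma \in G_M} (T\one_y)(\sigma x) = \frac{12 \cdot 2^{\omega(M)}}{e_y \prod_{p \mid N}(p-1)}
\qquad \text{for all } x, y \in X.
\end{equation}
Let $P$ and $Q$ be the odd parts of $N/M$ and $M$. Note that $P>1$, since otherwise (H) gives
$M=1$ and $N=2$. Put $\delta = v_2(M)$ and $u = \sum_{p \mid PQ} v_2(\frac{p-1}2)$. The right side of
\eqref{eq:proj} has valuation $\nu - v_2(e_y)$, where
\[ \nu = 2 + \delta - \omega(P) - u. \]
The left side lies in $R$, so $\nu \ge v_2(e_y) \ge 0$ for all $y$.

\medskip
\emph{Step 1. We have $\nu = 0$, every prime $q \mid Q$ satisfies $q \equiv 3 \bmod 4$ and
$\leg qP = 1$, and one of the following holds:}
\begin{enumerate}
\item[(i)] $P \equiv 1 \bmod 4$ and $\omega(Q) \ge 2$;
\item[(ii)] $P \equiv 3 \bmod 4$, $\omega(Q) \ge 1$ and $M$ is even.
\end{enumerate}

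First suppose $P$ is prime. Then $Q$ has two prime factors $q, q'$, and (H) for $d = q, q', qq'$
gives $\leg{-1}P = 1$. By (H) again, every prime factor of $M$ is a square mod $P$. In
particular $P \equiv 1 \bmod 8$ if $\delta = 1$. So $P$ alone contributes at least $1+\delta$ to
$u$. As $\nu \ge 0$, we get $\nu = 0$, and the primes dividing $Q$ contribute nothing. This gives (i).

Now suppose $\omega(P) \ge 2$. If $u=0$, then $\delta = 0$ by (H), so $\nu \le 0$. But then
$\Q(i)$ embeds in $B$ and some $e_y$ is even, a contradiction. Hence $u \ge 1$, which forces
$\omega(P) = 2$, $u = \delta = 1$ and $\nu = 0$. By (H), we then have $P = pp'$ with $p \equiv 5 \bmod 8$, and
all other odd prime factors of $N$ are $3 \bmod 4$. The first condition in (H) now says that
\[ \left( \leg dp, \leg d{p'} \right) \ne (-1,1) \qquad \text{for all } d \mid M. \]
So this pair is $(-1,-1)$ for $d=2$. For a prime $q \mid Q$, the cases $d=q$ and $d=2q$
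then give $\leg qp = \leg q{p'}$. This gives (ii).

\medskip
\emph{Step 2. There are distinct $a, b \mid N$ with $\sigma_a\sigma_b \in G_M$ such that
$\sigma_a$ and $\sigma_b$ each have a fixed point.}

We use Lemma \ref{lem:fix} throughout. The involution $\sigma_N$ has a fixed point. For
$c \mid Q$, so does $\sigma_{N/c}$, provided $\leg{-N/c}q = -1$ for all primes $q \mid c$. We are
done if some $c>1$ has this property, so assume none does. In particular, $\leg{-N/q}q = 1$ for
all primes $q \mid Q$.

For distinct primes dividing $Q$, write $q \prec q'$ if $\leg{q'}q = 1$. By quadratic reciprocity, exactly
one of $q \prec q'$ and $q' \prec q$ holds. There is no cycle $q \prec q' \prec q'' \prec q$, since
$c = qq'q''$ would then satisfy $\leg{-N/c}q = \leg{q'q''}q = -1$, and likewise at $q'$ and $q''$.
So $\prec$ is a total order, say $q_1 \prec q_2 \prec \cdots$.

Put $d_i = Pq_1 \cdots q_i$ for $i \ge 0$. If $d_i \equiv 1 \bmod 4$, then $2$ ramifies in
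$\Q(\sqrt{-d_i})$, and $\leg{-d_i}{q_j} = -\leg{q_j}{d_i} = -1$ for $j>i$. Hence $\sigma_{d_i}$ has
a fixed point. Take $(a,b) = (d_0,d_2)$ in case (i), and $(a,b) = (d_1,N)$ in case (ii).

\medskip
\emph{Step 3. Conclusion.}
In \eqref{eq:proj}, take $x$ fixed by $\sigma_a$ and $y$ fixed by $\sigma_b$. Then $T\one_y$ is
$\sigma_b$-invariant, so the terms indexed by $\sigma$ and $\sigma_b\sigma\sigma_a$ are equal.
The left side therefore lies in $2R$, contradicting $\nu = 0$.
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\begin{rem}
As noted in \cite{Ma}, one may replace (H) by the assumption that $N$ is even and
$M \equiv 7 \bmod 8$ is prime. Our proof covers this. The action is free because $2$ splits in
$\Q(\sqrt{-M})$. If $\omega(N) \ge 5$, then $\omega(P) \ge 3$ and $\delta = 0$, so $\nu < 0$ and
\eqref{eq:proj} is already a contradiction.
\end{rem}

\subsection{An example in level 231} \label{sec:231}
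This section is not needed for the theorems. It shows that freeness alone does not imply
Proposition \ref{prop:eis}, and that $-_M$ cannot be replaced there by $-_N$.

Let $k=2$, $N = 3 \cdot 7 \cdot 11$ and $M = 21$. The prime $7$ splits in $\Q(\sqrt{-3})$, and $11$
splits in $\Q(\sqrt{-7})$ and $\Q(\sqrt{-21})$. So $G_{21}$ acts freely. The mass is $10$, and
Eichler's class number formula \cite[Chapter 30]{Vo} gives $|X| = 12$. Thus there are three
orbits. Their weights satisfy $\sum 1/e_i = 5/2$, so we may take $(e_1,e_2,e_3) = (2,1,1)$.

Let $(b_{ij})$ be the matrix of $T_2$ on $G_{21}$-invariant functions. Its entries are
nonnegative integers, its rows sum to $3$, and $b_{ij}/e_i = b_{ji}/e_j$. The eigenvalue $3$ is
simple, as $|a_2| \le 2\sqrt 2$ for cuspidal eigenforms. Up to exchanging the last two orbits, this
leaves
\[ (b_{ij}) = \begin{pmatrix} 1 & 2 & 0 \\ 1 & 2-b & b \\ 0 & b & 3-b \end{pmatrix},
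\qquad b \in \{1,2\}. \]
The field $\Q(\sqrt{-15})$ embeds in $B$, so some $\calO_x$ contains
$\gamma = (3+\sqrt{-15})/2$, of norm $6$. Write $x^{-1}\gamma x = \beta\varpi_3$ and
$x^{-1}\bar\gamma x = \beta'\varpi_3$ with $\beta, \beta' \in \Delta_2$. Then $x\beta$ and
$x\beta'$ both represent $\sigma_3 x$. Also $\beta\hat\calO^\times \ne \beta'\hat\calO^\times$,
because $\bar\gamma/\gamma$ has trace $-1/2$. So some diagonal entry is at least $2$, and $b=1$.

The characteristic polynomial is therefore $(t-3)(t^2-t-1)$. No root of $t^2-t-1$ is congruent
to $3$ mod $\ell$. Hence no cuspidal eigenform with $w_3 = w_7 = -1$ is congruent to $E_{2,231}$.
By Theorem \ref{thm:key}, each of the other three sign patterns for $21$ does contain a
cuspidal eigenform $f \equiv E_{2,231}$. So \cite[Proposition 5.4]{Ma} fails in this level, and the last
assertion of \cite[Theorem 1.3]{Ma} fails even for cuspidal $f$.

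\end{document}
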